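\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bp}{\boldsymbol\pi}
\newcommand{\be}{\boldsymbol\eta}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\bU}{\boldsymbol\Upsilon}
\newcommand{\So}{\boldsymbol\Sigma_0}
\newcommand{\R}{\mathbf R}
\newcommand{\X}{\mathbf X}
\newcommand{\I}{\mathbf I}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\logit}{logit}

\title{Existence and Finiteness of Jeffreys-Type Penalized GEE Estimates\\ under Odds-Ratio Working Association}
\author{Claude}
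\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized estimating equations (GEE) for correlated binary responses can fail under separation. Touloumis (2026) proposed penalized GEE (PGEE) with a Jeffreys-type penalty and an odds-ratio working association, established finiteness under working independence, and left the nonindependence case open. We prove that the PGEE equations have a finite solution for every full-rank design, every response configuration and every positive penalty strength, provided that the odds ratios give a positive definite working covariance matrix at all marginal probabilities. The result covers the logit, probit, complementary log-log and cauchit links, and it comes with a bound of optimal order on all solutions. The condition on the odds ratios is also necessary, apart from a set of Lebesgue measure zero. For an exchangeable odds ratio $\alpha$ and $n$ occasions, existence is guaranteed if and only if $\alpha>(1-2/n)^2$. For unstructured odds ratios we give criteria based on Yule's coefficients, which are exact for up to three occasions. A data set with twelve subjects shows that PGEE with the default pooled odds ratios can have no solution. Finally, a smooth safeguard on the working correlation matrix restores existence with no condition on the odds ratios.
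\end{abstract}

\section{Introduction}

Population-averaged analyses of repeated binary responses are usually based on generalized estimating equations (GEE) \cite{LZ}. In small or sparse samples the data may be separated \cite{AA}, and the estimates may then diverge. For independent responses, the standard remedy is to penalize the likelihood by a power of the Jeffreys prior \cite{Firth}. Kosmidis and Firth \cite{KF} showed that the resulting estimates are finite for the common links, and Ogawa and Tomo \cite{OT} gave a formal existence proof for the logit, probit and complementary log-log links. Both arguments use an objective function that tends to $-\infty$ as the regression parameters diverge.

Mondol and Rahman \cite{MR} carried the penalty over to GEE with a working correlation matrix, but Geroldinger et al.\ \cite{Ger} found that the estimates can still diverge. Touloumis \cite{T} combined the penalty with a working association defined by pooled odds ratios. Under working independence this penalized GEE (PGEE) estimator is the penalized likelihood estimator of \cite{KF}, and is therefore finite. Under other structures there is in general no objective function. Convergence was nearly complete in simulations, and finiteness was posed as an open problem \cite[Sections 2.4 and 5]{T}, with the suggestion that bounding the odds ratios might suffice. The large-sample results in \cite{T} and in Afiaz and Rahman \cite{AR} concern solutions in a compact parameter set and do not address existence in a given sample.

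We settle this problem in three steps. First, we prove existence and finiteness for every vector of odds ratios that is \emph{definite}, meaning that it produces a positive definite working covariance matrix at all marginal probabilities. We also bound all solutions (Theorem~\ref{thm:exist}). Second, we give explicit criteria for definiteness (Theorem~\ref{thm:def}) and show that the guarantee fails without it, apart from a null set of odds ratios that we leave undecided (Theorem~\ref{thm:fail}). In particular, the unconditional statement is false, and the bounds $[0.01,100]$ proposed in \cite{T} do not rescue it. Third, we give a modification of the working covariance matrix for which the unconditional statement is true (Theorem~\ref{thm:safe}).

Section~\ref{sec:main} presents the framework and the results. Section~\ref{sec:app} applies them to the respiratory illness trial analyzed in \cite{T}, and Section~\ref{sec:disc} discusses what remains open. Proofs are given in Appendices~\ref{app:corr}--\ref{app:fail}.

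\section{Penalized GEE under Nonindependence Working Structures}\label{sec:main}

\subsection{Framework and Assumptions}

Subject $i=1,\ldots,N$ is observed at $n_i$ of $n\ge2$ possible occasions, with binary responses $\mathbf Y_i$ and $n_i\times p$ covariate matrix $\X_i$. Let $n^\star=\sum_i n_i$, and let $\X$ be the $n^\star\times p$ matrix that stacks the $\X_i$. The marginal model is $\pi_{ij}=h(\eta_{ij})$ with $\eta_{ij}=\mathbf x_{ij}^\top\bb$, where $h$ is the inverse link. Write
\[
v=h(1-h),\qquad w=(h')^2/v,\qquad v_{ij}=\pi_{ij}(1-\pi_{ij}).
\]
Let $\mathbf A_i=\diag(v_{ij})$ and $\mathbf D_i=\diag\{h'(\eta_{ij})\}\X_i$. The working covariance matrix is $\mathbf V_i=\mathbf A_i^{1/2}\R_i\mathbf A_i^{1/2}$, where $\R_i$ is specified below. For $\delta>0$, the PGEE equations of \cite{T} are
\begin{equation}\label{eq:pgee}
\mathbf U_{PG}(\bb)=\mathbf U_G(\bb)+\delta\,\nabla_{\bb}\log\det\So(\bb)=\mathbf 0_p,
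\end{equation}
where
\[
\mathbf U_G=\sum_{i=1}^N\mathbf D_i^\top\mathbf V_i^{-1}(\mathbf Y_i-\bp_i),\qquad
\So=\sum_{i=1}^N\mathbf D_i^\top\mathbf V_i^{-1}\mathbf D_i .
\]
We call a solution $\widehat\bb\in\mathbb R^p$ \emph{proper} if every $\mathbf V_i$ is positive definite at $\widehat\bb$. We use two assumptions.

\medskip\noindent
(A1) $\X$ has full column rank.

\smallskip\noindent
(A2) $h$ is a twice continuously differentiable map of $\mathbb R$ onto $(0,1)$ with $h'>0$, and
\[
\limsup_{|\eta|\to\infty}\frac{\eta\,w'(\eta)}{w(\eta)}<0,\qquad
\lim_{|\eta|\to\infty}\sqrt{v(\eta)}\;\frac{\eta\,w'(\eta)}{w(\eta)}=0 .
\]

\noindent
In the tails, $\eta w'/w$ is asymptotic to $-|\eta|$ for the logit link, to $-\eta^2$ for the probit link and to $-3$ for the cauchit link. For the complementary log-log link it is asymptotic to $-|\eta|$ on the left and to $-\eta e^\eta$ on the right. Hence all four links satisfy (A2), as do their translates $h(\eta-c)$.

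The function $\sqrt w$ is the derivative of $\arcsin(2h-1)$, so it is integrable. Under (A2) it is also monotone in each tail. Therefore
\begin{equation}\label{eq:tail}
|\eta|\sqrt{w(\eta)}\to0\quad\text{and}\quad|\eta|\,h'(\eta)\to0\qquad\text{as }|\eta|\to\infty .
\end{equation}

\subsection{Odds-Ratio Parameterization and Yule's Coefficients}

Let $\ba=(\alpha_{jk})_{j<k}$ be a vector of positive odds ratios. For $\bp\in(0,1)^n$, let $\rho_{jk}$ be the correlation of the $2\times2$ distribution with margins $\pi_j,\pi_k$ and odds ratio $\alpha_{jk}$ \cite{Pl}. Let $\R(\bp)$ be the matrix with these entries and unit diagonal. Then $\R_i$ is the principal submatrix for the occasions at which subject $i$ is observed, evaluated at $\bp_i$.

In \cite{T}, the unstructured estimate $\widehat\alpha_{jk}$ is the odds ratio of the pooled table for occasions $j$ and $k$, after adding $\zeta=1/2$ to each cell. The exchangeable estimate is the geometric mean of the $\widehat\alpha_{jk}$. Neither depends on $\bb$, so $\ba$ is a fixed vector in \eqref{eq:pgee}.

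Yule's coefficients of association and colligation \cite{Yule} are
\[
Q(\alpha)=\frac{\alpha-1}{\alpha+1},\qquad \Upsilon(\alpha)=\frac{\sqrt\alpha-1}{\sqrt\alpha+1}.
\]
Let $\mathbf Q$ and $\bU$ be the symmetric $n\times n$ matrices with unit diagonal and off-diagonal entries $Q_{jk}=Q(\alpha_{jk})$ and $\Upsilon_{jk}=\Upsilon(\alpha_{jk})$. The following lemma rearranges the quadratic equation in \cite{Pl}.

\begin{lemma}\label{lem:rho}
Let $v_j=\pi_j(1-\pi_j)$, $a_j=2\pi_j-1$ and $b_j=2\sqrt{v_j}$. Then
\begin{equation}\label{eq:rho}
\rho_{jk}=f(z_{jk}),\qquad z_{jk}=\frac{Q_{jk}\,b_jb_k}{1-Q_{jk}\,a_ja_k},\qquad f(z)=\frac{z}{1+\sqrt{1-z^2}} .
\end{equation}
The correlation $\rho_{jk}$ has the sign of $\Upsilon_{jk}$, $|\rho_{jk}|\le|\Upsilon_{jk}|$, and $\R(\one/2)=\bU$. If $\pi_j=\pi_k$, then
\begin{equation}\label{eq:equal}
1-\rho_{jk}=\frac{2}{1+\sqrt{1+4v_j(\alpha_{jk}-1)}} .
\end{equation}
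\end{lemma}

We call $\ba$ \emph{definite} if $\R(\bp)$ is positive definite for every $\bp\in(0,1)^n$. This property involves neither the design nor the link. It does not require a joint distribution with the given margins and odds ratios to exist, which is the compatibility question studied by Chaganty and Joe \cite{CJ}.

\subsection{Existence and Finiteness}

Our bound involves one quantity for the link and one for the design. For $\epsilon>0$, let
\[
\tau(\epsilon)=\sup\{|\eta|:\ |\eta|\,h'(\eta)\ge\epsilon\},
\]
with $\sup\emptyset=0$. This is finite by \eqref{eq:tail}.

A nonzero vector in the column space of $\X$ is \emph{elementary} if its support is minimal among such vectors. Up to scale there are finitely many elementary vectors. Let $\kappa$ be the largest ratio between the absolute values of two nonzero entries of an elementary vector. This is the circuit imbalance measure of the column space \cite{ENV}. It depends only on the set of distinct covariate vectors, and it equals one for the intercept-only model.

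\begin{theorem}\label{thm:exist}
Assume (A1) and (A2), and let $\ba$ be definite. For all responses and all $\delta>0$, the PGEE equations \eqref{eq:pgee} have a solution $\widehat\bb\in\mathbb R^p$. Every solution is proper and satisfies
\begin{equation}\label{eq:bound}
\max_{i,j}\,|\mathbf x_{ij}^\top\widehat\bb|\le p\kappa\,\max\bigl\{T_0,\ \tau(c\,\delta/n^\star)\bigr\},
\end{equation}
where the positive constants $T_0$ and $c$ depend only on $h$, $\ba$, $n$, $p$ and $\kappa$.
\end{theorem}

Fix $\ba$ and the set of covariate vectors, and let $n^\star/\delta\to\infty$. The bound \eqref{eq:bound} is then of order $\log(n^\star/\delta)$ for the logit and complementary log-log links, $\{\log(n^\star/\delta)\}^{1/2}$ for the probit link, and $n^\star/\delta$ for the cauchit link. Each of these orders is attained, for every definite $\ba$ (Appendix~\ref{app:rate}).

The proof uses the fact that odds-ratio correlations are $O(\sqrt{v_jv_k})$. As a result, $\mathbf V_i^{-1}$ differs from $\mathbf A_i^{-1}$ by a bounded matrix. Given a large $\bb$, we choose a direction that moves only the very large linear predictors, and moves them away from zero. In this direction the component of $\mathbf U_G$ is at most $o(1)$, while that of the penalty is bounded above by a negative constant. Brouwer's theorem then supplies a solution.

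\subsection{Criteria for Definiteness}

\begin{theorem}\label{thm:def}
\leavevmode
\begin{itemize}
\item[(a)] If $\ba$ is definite, then $\bU$ is positive definite. For $n\le3$ the converse holds.
\item[(b)] If $\mathbf Q$ is positive semidefinite, then $\ba$ is definite.
\item[(c)] If all $\alpha_{jk}$ lie in $[\alpha_-,\alpha_+]$ and
\begin{equation}\label{eq:range}
\sqrt{\alpha_-}>1-\frac2n,\qquad \frac{1+\sqrt{\alpha_-}}{1+\sqrt{\alpha_+}}>1-\frac2n,
\end{equation}
then $\ba$ is definite. For even $n$, every interval that violates \eqref{eq:range} contains the entries of some $\ba$ that is not definite.
\item[(d)] An exchangeable odds ratio $\alpha$ is definite if and only if $\alpha>(1-2/n)^2$.
\end{itemize}
\end{theorem}

Thus every odds ratio is definite when $n=2$, and every exchangeable odds ratio $\alpha\ge1$ is definite for all $n$, however large $\alpha$ is.

The converse in (a) fails for $n=4$. Take $\alpha_{12}=\alpha_{23}=\alpha_{34}=32$, $\alpha_{14}=1/32$ and $\alpha_{13}=\alpha_{24}=1$. The eigenvalues of $\bU$ are $1\pm\sqrt2\,\Upsilon(32)>0$. At $\bp=0.3\cdot\one$, however, \eqref{eq:equal} gives $\rho_{12}=\rho_{23}=\rho_{34}=21/31$ and $\rho_{14}>-0.4$. Hence $\mathbf u^\top\R\mathbf u<10-336/31+0.8<0$ for $\mathbf u=(1,-2,2,-1)^\top$.

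\subsection{Failure without Definiteness}

We call a data set \emph{balanced} if $p=1$, $N$ is even, every subject is observed at all $n$ occasions, and one of the following holds.
\begin{itemize}
\item[(i)] All $x_{ij}=1$, and there are $N/2$ successes at each occasion.
\item[(ii)] The subjects form two arms of equal size, coded $x_{ij}=1$ and $x_{ij}=-1$, and at each occasion the two arms have the same number of successes.
\end{itemize}

\begin{theorem}\label{thm:fail}
Let $\delta>0$.
\begin{itemize}
\item[(a)] Suppose that $\bU$ is not positive definite, and use the logit link. For all sufficiently large $N$, no balanced data set admits a proper solution of \eqref{eq:pgee}. If $\ba$ is exchangeable, this holds for every even $N$. If the common odds ratio equals $(1-2/n)^2$, there is no solution at all.
\item[(b)] For Lebesgue-almost every $\ba$ that is not definite, there are a known constant $c$ and a data set with one positive covariate such that the model $\logit\pi_{ij}=\beta x_{ij}-c$ admits no proper solution of \eqref{eq:pgee}.
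\end{itemize}
\end{theorem}

Theorems~\ref{thm:exist}--\ref{thm:fail} combine to give the following characterization.

\begin{corollary}
Fix $\delta>0$. Consider the statement that \eqref{eq:pgee} has a proper solution for all responses, whenever the design and link satisfy (A1) and (A2). This statement is equivalent to definiteness of $\ba$ for every exchangeable $\ba$, for every $\ba$ when $n\le3$, and for almost every $\ba$ when $n\ge4$.
\end{corollary}

Theorem~\ref{thm:fail} treats $\ba$ as given. Failure also occurs when $\ba$ is estimated from the data as in \cite{T}.

\begin{example}\label{ex}
Let $n=3$, and take two arms of six subjects, coded $\pm1$. In each arm, each of the response patterns $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$ occurs twice. Every pooled table has cells $(n_{11},n_{10},n_{01},n_{00})=(0,4,4,4)$, so
\[
\widehat\alpha_{jk}=\frac{0.5\times4.5}{4.5^2}=\frac19=\Bigl(1-\frac23\Bigr)^2 .
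\]
By Theorem~\ref{thm:fail}(a), PGEE for the model $\logit\pi_{ij}=\beta x_{ij}$ has no solution for any $\delta>0$, under either the exchangeable or the unstructured structure. These data are not separated, and the estimated odds ratios lie well inside $[0.01,100]$.

For an intercept-only example, take $26$ subjects with $Y_{i2}=1-Y_{i1}$ and $13$ successes at each of three occasions. Then $\widehat\alpha_{12}=1/729$ and $\widehat\alpha_{13}\widehat\alpha_{23}=1$, so the exchangeable estimate is again $1/9$.
\end{example}

\subsection{A Safeguarded Estimator and Practical Workflow}

Fix $\varepsilon\in(0,1/2)$. For a symmetric matrix $\R$ with unit diagonal and eigenvalues $\lambda_r$, define
\[
\R^\dagger=\frac{\R+t(\R)\I}{1+t(\R)},\qquad t(\R)=\frac1{4\varepsilon}\sum_r\{\max(2\varepsilon-\lambda_r,0)\}^2 .
\]
\emph{Safeguarded PGEE} replaces $\R_i$ by $\R_i^\dagger$ in both $\mathbf U_G$ and $\So$.

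\begin{theorem}\label{thm:safe}
Assume (A1) and (A2). For every vector $\ba$ of positive odds ratios, the conclusions of Theorem~\ref{thm:exist} hold for safeguarded PGEE, with constants that also depend on $\varepsilon$. The safeguarded and original estimating functions agree at every $\bb$ at which all eigenvalues of all the $\R_i$ are at least $2\varepsilon$.
\end{theorem}

In practice, one can check $\widehat\ba$ against Theorem~\ref{thm:def} before fitting any mean model. If one of the sufficient conditions holds, PGEE has a finite solution for every full-rank model. Otherwise the safeguard can be used. Any proper solution of the original equations is retained by the safeguard when $\varepsilon$ is small enough.

\section{Application to a Respiratory Illness Trial}\label{sec:app}

Touloumis \cite[Section 4]{T} analyzed $55$ patients observed at $n=4$ visits. The data are separated under the selected model, and ordinary GEE fails. The reported pooled odds ratios range from $3.56$ to $19.04$. Allowing for rounding, take $\alpha_-=3.5$ and $\alpha_+=19.1$. Then
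\[
\sqrt{\alpha_-}>\frac12,\qquad\frac{1+\sqrt{\alpha_-}}{1+\sqrt{\alpha_+}}>0.53>\frac12 .
\]
By Theorem~\ref{thm:def}(c), both the unstructured and the exchangeable estimates are definite. Consequently, PGEE has a finite proper solution for these data under either structure, for every full-rank mean model, each of the four links, and every $\delta>0$.

\section{Discussion and Future Work}\label{sec:disc}

With an odds-ratio working association, the Jeffreys-type penalty overcomes separation just as it does under independence. The remaining obstruction is loss of positive definiteness of the working covariance matrix, which can occur without separation and with moderate odds ratios. The proof relies on the decay of the working correlations near the boundary. It therefore does not apply to the constant working correlations of \cite{MR,Ger}.

Several questions remain. For unstructured odds ratios with $n\ge4$, Theorem~\ref{thm:fail} leaves a null set of $\ba$ undecided, and Theorem~\ref{thm:def} does not describe the definite vectors in closed form. Assumption (A2) covers the standard links, but it is stronger than the condition $w\to0$ that suffices under independence \cite{KF}. The constants in \eqref{eq:bound} depend on $\ba$, so the stated orders refer to fixed odds ratios. Finally, we have not shown that the solution is unique, or that Fisher scoring converges to it.

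\appendix

\section{Properties of the Working Correlation Matrix}\label{app:corr}

Throughout, $\|\cdot\|$ denotes the Euclidean or spectral norm, and $\succeq$ denotes the positive semidefinite order.

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
Let $\sigma=\rho_{jk}\sqrt{v_jv_k}$ be the covariance, and let $p_{11},p_{10},p_{01},p_{00}$ be the cell probabilities. The concordant cells exceed their values under independence by $\sigma$, and the discordant cells fall short by $\sigma$. Hence
\[
p_{11}p_{00}-p_{10}p_{01}=\sigma,\qquad p_{11}p_{00}+p_{10}p_{01}=2v_jv_k+\sigma a_ja_k+2\sigma^2 .
\]
The ratio of these two quantities is $Q_{jk}$. This rearranges to $2\rho_{jk}/(1+\rho_{jk}^2)=z_{jk}$, and $|\rho_{jk}|\le1$ gives \eqref{eq:rho}.

Since $a_j^2+b_j^2=1$, we have
\begin{equation}\label{eq:cs}
b_jb_k+|a_ja_k|\le1 .
\end{equation}
Thus $|z_{jk}|\le|Q_{jk}|$, with equality at $\pi_j=\pi_k=1/2$. The function $f$ is odd and increasing, and $f\{Q(\alpha)\}=\Upsilon(\alpha)$. This proves the statements about $\bU$.

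If $\pi_j=\pi_k$, then $p_{10}=p_{01}=v_j(1-\rho_{jk})$. The identity $\sigma=(\alpha_{jk}-1)p_{10}p_{01}$ becomes $\rho_{jk}=(\alpha_{jk}-1)v_j(1-\rho_{jk})^2$, whose root in $(-1,1)$ is given by \eqref{eq:equal}.
\end{proof}

The existence proof uses only the following properties. Each $\R_i$ is a continuously differentiable function of $\bp_i$, is symmetric with unit diagonal, and for some constants $\lambda\in(0,1]$ and $K$ satisfies
\begin{itemize}
\item[(W1)] $\R_i\succeq\lambda\I$;
\item[(W2)] $|[\R_i]_{jk}|\le K\sqrt{v_{ij}v_{ik}}$ for $j\ne k$;
\item[(W3)] $\|\partial\R_i/\partial\pi_{ij}\|\le K/\sqrt{v_{ij}}$.
\end{itemize}

\begin{lemma}\label{lem:W}
The odds-ratio matrices $\R_i$ satisfy (W2) and (W3) for every $\ba$, and they satisfy (W1) if $\ba$ is definite. The matrices $\R_i^\dagger$ satisfy (W1)--(W3) for every $\ba$. The constants depend only on $\ba$, $n$ and, for $\R_i^\dagger$, on $\varepsilon$.
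\end{lemma}

\begin{proof}
By \eqref{eq:rho}, $|\rho_{jk}|\le|z_{jk}|\le4\sqrt{v_jv_k}/(1-|Q_{jk}|)$, which gives (W2).

Put $\theta_j=\arcsin a_j$, so that $a_j=\sin\theta_j$ and $b_j=\cos\theta_j$. Because $|z_{jk}|\le|Q_{jk}|<1$, the matrix $\R$ is a smooth function of the angles on their closed range, and its derivatives are bounded. Since $d\theta_j/d\pi_j=1/\sqrt{v_j}$, (W3) follows.

In particular, $\R(\bp)$ extends continuously to $[0,1]^n$. At a boundary point it is, after reordering, the direct sum of an identity matrix and a principal submatrix of $\R$ at an interior point. If $\ba$ is definite, the extension is therefore positive definite on a compact set. This gives (W1), which passes to principal submatrices.

For the safeguard, $4\varepsilon\,t(\R)$ is the squared Frobenius distance from $\R-2\varepsilon\I$ to the cone of positive semidefinite matrices. The squared distance to a closed convex set is continuously differentiable. Hence $t$ and the derivative of $\R\mapsto\R^\dagger$ are bounded on the symmetric matrices with entries in $[-1,1]$, and (W3) is preserved. The off-diagonal entries do not increase in absolute value, so (W2) is preserved. Finally, $x+\{\max(2\varepsilon-x,0)\}^2/(4\varepsilon)\ge\varepsilon$ for all real $x$. Applying this to the smallest eigenvalue gives $\R^\dagger\succeq\varepsilon(1+\sup t)^{-1}\I$.
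\end{proof}

\section{Existence and Finiteness}\label{app:exist}

\subsection{Choice of Direction}

Index the observations by $k=1,\ldots,n^\star$. A vector $\mathbf g$ \emph{conforms} to $\be$ if $g_k\eta_k>0$ whenever $g_k\ne0$. The next lemma follows from the classical conformal decomposition into elementary vectors \cite{Rock,ENV}. We include the short proof.

\begin{lemma}\label{lem:dir}
Let $\be=\X\bb\ne\mathbf 0$. There is a nonzero $\mathbf g=\X\bg$ that conforms to $\be$ and satisfies
\begin{equation}\label{eq:dir}
\frac{\|\be\|_\infty}{p\kappa}\le|g_k|\le|\eta_k|\qquad\text{whenever }g_k\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
Among the nonzero vectors of the column space that conform to $\be$, choose $\mathbf g$ with minimal support. Suppose that a nonzero $\mathbf g'$ in the column space had support strictly inside that of $\mathbf g$. Moving from $\mathbf g$ along $\mathbf g'$ or $-\mathbf g'$ until an entry first vanishes would contradict minimality. Hence $\mathbf g$ is elementary.

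Scale $\mathbf g$ to be as large as possible subject to $|g_k|\le|\eta_k|$ for all $k$. Then $\be-\mathbf g$ conforms to $\be$ and has smaller support. Repeat the construction with $\be-\mathbf g$. At each step, the dimension of the subspace of column-space vectors supported within the current support decreases. Thus $\be$ is a sum of at most $p$ elementary vectors that conform to it. One of them has an entry of absolute value at least $\|\be\|_\infty/p$, and it satisfies \eqref{eq:dir} by the definition of $\kappa$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:exist} and~\ref{thm:safe}}

\begin{proposition}\label{prop}
Assume (A1), (A2) and (W1)--(W3). Then \eqref{eq:pgee} has a solution, and every solution satisfies \eqref{eq:bound}, with $T_0$ and $c$ depending only on $h$, $\lambda$, $K$, $n$, $p$ and $\kappa$.
\end{proposition}

\begin{proof}
In this proof $\R$, $\mathbf A$ and $\mathbf V$ denote the block-diagonal matrices formed over all subjects, and $\mathbf E=\R-\I$. By (W1) and the unit diagonal, $\lambda\I\preceq\R\preceq n\I$. By (A2) and \eqref{eq:tail},
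\[
\omega(T)=\sup_{|\eta|\ge T}|\eta|\Bigl(\sqrt w+\sqrt v\,\frac{|w'|}{w}\Bigr)\longrightarrow0\qquad\text{as }T\to\infty .
\]
Choose $c_0>0$ such that $\eta w'/w\le-c_0$ for large $|\eta|$, and put $c_1=c_0\lambda/(2p\kappa)$. Choose $T_0>0$ so large that this inequality holds for $|\eta|\ge T_0$, that $h(-T_0)\le1/2\le h(T_0)$, and that
\begin{equation}\label{eq:T0}
2p\,n^{3/2}K\,\omega(T_0)/\lambda\le c_1 .
\end{equation}
Put $K_1=nK+n^2K^2/\lambda$ and $c=c_1/(2+\sqrt n\,K_1)$.

Let $\bb$ violate \eqref{eq:bound}, let $\be=\X\bb$, and take $\mathbf g=\X\bg$ from Lemma~\ref{lem:dir}. Write $\mathcal K$ for the support of $\mathbf g$. For $k\in\mathcal K$,
\begin{equation}\label{eq:K}
|\eta_k|>T_0,\qquad|\eta_k|\,h'(\eta_k)<\frac{c\,\delta}{n^\star},\qquad\frac1{p\kappa}\le\frac{g_k}{\eta_k}\le1 .
\end{equation}
We show that $\bg^\top\mathbf U_{PG}(\bb)<0$.

\smallskip\noindent
\emph{Step 1: the GEE term.} By (W2), $\mathbf E=\mathbf A^{1/2}\mathbf C\mathbf A^{1/2}$ for a block-diagonal $\mathbf C$ with $\|\mathbf C\|\le nK$. The identity $\R^{-1}=\I-\mathbf E+\mathbf E\R^{-1}\mathbf E$ gives
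\begin{equation}\label{eq:Vinv}
\mathbf V^{-1}=\mathbf A^{-1}+\mathbf B,\qquad\mathbf B=-\mathbf C+\mathbf C\mathbf A^{1/2}\R^{-1}\mathbf A^{1/2}\mathbf C,\qquad\|\mathbf B\|\le K_1 .
\end{equation}
Since $\mathbf B$ is block diagonal, each entry of $\mathbf B(\mathbf Y-\bp)$ is at most $\sqrt n\,K_1$ in absolute value.

If $\eta_k>T_0$, then $(Y_k-\pi_k)/v_k\le1/\pi_k\le2$. If $\eta_k<-T_0$, then $-(Y_k-\pi_k)/v_k\le1/(1-\pi_k)\le2$. Because $g_k$ has the sign of $\eta_k$ on $\mathcal K$,
\begin{equation}\label{eq:step1}
\bg^\top\mathbf U_G=\sum_{k\in\mathcal K}g_kh'(\eta_k)\,[\mathbf V^{-1}(\mathbf Y-\bp)]_k
\le(2+\sqrt n\,K_1)\sum_{k\in\mathcal K}|\eta_k|\,h'(\eta_k)<c_1\delta .
\end{equation}

\smallskip\noindent
\emph{Step 2: the penalty.} Let $\mathbf Z=\diag\{\sqrt{w(\eta_k)}\}\X$, so that $\So=\mathbf Z^\top\R^{-1}\mathbf Z$. Put $\mathbf H=\mathbf Z\So^{-1}\mathbf Z^\top$. Then $\mathbf P=\R^{-1/2}\mathbf H\R^{-1/2}$ is an orthogonal projection of rank $p$.

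Let a dot denote differentiation in the direction $\bg$. We have $\dot{\mathbf Z}=\mathbf L\mathbf Z/2$, where $\mathbf L=\diag\{g_kw'(\eta_k)/w(\eta_k)\}$. Using $\R^{-1}=\I-\mathbf E\R^{-1}$,
\begin{align*}
\bg^\top\nabla\log\det\So
&=\tr(\mathbf L\R^{-1}\mathbf H)-\tr(\dot\R\R^{-1}\mathbf H\R^{-1})\\
&=\tr(\mathbf L\mathbf H)-\tr(\R^{1/2}\mathbf L\mathbf E\R^{-1/2}\mathbf P)-\tr(\R^{-1/2}\dot\R\R^{-1/2}\mathbf P).
\end{align*}
Both $\mathbf L\mathbf E$ and $\dot\R$ are block diagonal. By (W2), (W3) and \eqref{eq:K}, each has norm at most $nK\omega(T_0)$. Hence, by \eqref{eq:T0}, the last two traces together are at most
\[
p\Bigl(\sqrt{n/\lambda}+1/\lambda\Bigr)\,nK\omega(T_0)\le c_1
\]
in absolute value.

The nonzero vector $\mathbf u=\mathbf Z\bg$ is supported on $\mathcal K$. By (W1),
\[
\mathbf H\succeq\lambda\,\mathbf Z(\mathbf Z^\top\mathbf Z)^{-1}\mathbf Z^\top\succeq\lambda\,\mathbf u\mathbf u^\top/\|\mathbf u\|^2,
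\]
so $\sum_{k\in\mathcal K}H_{kk}\ge\lambda$. By \eqref{eq:K}, $L_{kk}\le-c_0/(p\kappa)$ on $\mathcal K$, and $L_{kk}=0$ elsewhere. Therefore $\tr(\mathbf L\mathbf H)\le-2c_1$, and
\[
\bg^\top\nabla\log\det\So\le-c_1 .
\]
Together with \eqref{eq:step1}, this proves $\bg^\top\mathbf U_{PG}(\bb)<0$. In particular, every solution satisfies \eqref{eq:bound}.

\smallskip\noindent
\emph{Step 3: existence.} We use the standard boundary form of the fixed-point argument \cite[Chapter 6]{OR}. Let $r$ exceed the right side of \eqref{eq:bound}. By (A1), the set $\mathcal B=\{\bb:\|\X\bb\|_\infty\le r\}$ is compact and convex. Suppose that the continuous function $\mathbf F=(\X^\top\X)^{-1}\mathbf U_{PG}$ has no zero in $\mathcal B$. Then
\[
\bb\mapsto r\,\mathbf F(\bb)/\|\X\mathbf F(\bb)\|_\infty
\]
maps $\mathcal B$ continuously into itself, and by Brouwer's theorem it has a fixed point $\bb$. At this point $\|\X\bb\|_\infty=r$ and $\mathbf U_{PG}(\bb)=s\X^\top\X\bb$ for some $s>0$. With $\bg$ chosen as above, $\bg^\top\mathbf U_{PG}(\bb)=s\,\mathbf g^\top\be>0$, because $\mathbf g$ conforms to $\be$. This is a contradiction.
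\end{proof}

Theorem~\ref{thm:exist} and the first assertion of Theorem~\ref{thm:safe} follow from Lemma~\ref{lem:W} and Proposition~\ref{prop}. For the second assertion of Theorem~\ref{thm:safe}, the nonnegative function $t$ and its gradient both vanish when $\R_i\succeq2\varepsilon\I$. Thus $\R_i^\dagger$ and $\R_i$ have the same value and the same derivatives there. \qed

\subsection{Optimality of the Orders}\label{app:rate}

Let $\ba$ be definite, and consider the intercept-only model with complete data and all responses equal to zero. Put $m(\beta)=\one^\top\R\{h(\beta)\one\}^{-1}\one$. Then $1\le m\le n/\lambda$, and $m'=O(\sqrt w)$ by (W3). Since $\So=Nwm$, equation \eqref{eq:pgee} reads
\[
\frac{Nh'm}{1-h}=\delta\Bigl(\frac{w'}{w}+\frac{m'}{m}\Bigr).
\]
By (A2) and \eqref{eq:tail}, the term in parentheses is asymptotic to $w'/w$ in both tails. In particular, it is negative for large positive $\beta$.

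As $N/\delta\to\infty$, the solutions therefore tend to $-\infty$, and $h'(\widehat\beta)$ has the same order as $(\delta/N)\,w'(\widehat\beta)/w(\widehat\beta)$. In the left tail, $w'/w$ is asymptotic to $1$ for the logit and complementary log-log links, to $|\beta|$ for the probit link, and to $3/|\beta|$ for the cauchit link. Hence $|\widehat\beta|$ is of order $\log(N/\delta)$, $\{\log(N/\delta)\}^{1/2}$ and $N/\delta$, respectively.

\section{Proof of Theorem~\ref{thm:def}}\label{app:def}

\subsection{Part (a)}

Necessity follows from $\R(\one/2)=\bU$. For $n=2$ the converse holds because $|\rho_{12}|<1$. Let $n=3$, and let $\bU$ be positive definite. It suffices to show that
\begin{equation}\label{eq:det}
\det\R=(1-\rho_{12}^2)(1-\rho_{23}^2)-(\rho_{13}-\rho_{12}\rho_{23})^2>0 .
\end{equation}

If $\Upsilon_{12}\Upsilon_{13}\Upsilon_{23}\le0$, then Lemma~\ref{lem:rho} gives
\[
\det\R=1-\rho_{12}^2-\rho_{13}^2-\rho_{23}^2-2|\rho_{12}\rho_{13}\rho_{23}|\ge\det\bU>0 .
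\]
Otherwise we may assume that all $\Upsilon_{jk}$ are positive. Indeed, interchanging success and failure at one occasion changes the sign of the corresponding row and column of both $\R$ and $\bU$.

Put $d_{jk}=-\log\rho_{jk}$, $\ell_{jk}=-\log\Upsilon_{jk}$ and $s_j=\frac12\logit\pi_j$. Then $a_j=\tanh s_j$, $b_j=1/\cosh s_j$, $1/z_{jk}=\cosh d_{jk}$ and $1/Q_{jk}=\cosh\ell_{jk}$. Thus \eqref{eq:rho} states that $d_{jk}=d(\ell_{jk};s_j,s_k)$, where, for $\ell\ge0$,
\[
\cosh d(\ell;s,t)=\cosh\ell\,\cosh s\,\cosh t-\sinh s\,\sinh t .
\]
This is the distance in the hyperboloid model of the hyperbolic plane between the points $P(x,s)$ and $P(x+\ell,t)$, where $P(x,s)=(\cosh s\cosh x,\ \cosh s\sinh x,\ \sinh s)$. The function $d$ is increasing in $\ell$, and the triangle inequality gives
\begin{equation}\label{eq:tri}
d(\ell+\ell';s,t)\le d(\ell;s,r)+d(\ell';r,t).
\end{equation}
Minimizing the defining formula over $t$, and setting $t=s$ in it, give respectively
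\begin{equation}\label{eq:hyp}
\sinh d(\ell;s,t)\ge\cosh s\,\sinh\ell,\qquad\sinh\frac{d(\ell;s,s)}2=\cosh s\,\sinh\frac\ell2 .
\end{equation}
In particular, $d(\ell;s,t)\ge\ell$.

Relabel the occasions so that $d_{13}$ is the largest of the three distances, and put $\xi=d_{13}-d_{12}-d_{23}$. If $\xi\le0$, then
\[
0\le\rho_{13}-\rho_{12}\rho_{23}\le\min\{\rho_{12}(1-\rho_{23}),\ \rho_{23}(1-\rho_{12})\},
\]
which implies \eqref{eq:det}.

If $\xi>0$, then \eqref{eq:det} is equivalent to
\begin{equation}\label{eq:goal}
1-e^{-\xi}<\bigl\{(e^{2d_{12}}-1)(e^{2d_{23}}-1)\bigr\}^{1/2}.
\end{equation}
By \eqref{eq:tri} and monotonicity, $\xi_0=\ell_{13}-\ell_{12}-\ell_{23}$ is positive. Since $\det\bU>0$, inequality \eqref{eq:goal} holds with $(\xi_0,\ell_{12},\ell_{23})$ in place of $(\xi,d_{12},d_{23})$.

Let $\xi_1=d(\xi_0;s_2,s_2)\ge\xi_0$. Two applications of \eqref{eq:tri} give $\xi\le\xi_1$. By \eqref{eq:hyp},
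\[
1-e^{-\xi}\le2e^{-\xi_1/2}\sinh(\xi_1/2)\le(1-e^{-\xi_0})\cosh s_2 .
\]
Also by \eqref{eq:hyp}, for $jk\in\{12,23\}$,
\[
e^{2d_{jk}}-1=2e^{d_{jk}}\sinh d_{jk}\ge(e^{2\ell_{jk}}-1)\cosh s_2 .
\]
Multiplying the inequality for $\bU$ by $\cosh s_2$ now gives \eqref{eq:goal}.

\subsection{Part (b)}

Formula \eqref{eq:rho} also holds on the diagonal, where $Q_{jj}=z_{jj}=1$. We have $f(z)=\sum_{l\ge0}f_lz^{2l+1}$, with all $f_l>0$ and $\sum_lf_l=1$, and
\[
z_{jk}=b_jb_k\sum_{r\ge0}Q_{jk}^{r+1}(a_ja_k)^r .
\]
By \eqref{eq:cs}, the composed series converges absolutely. Collecting powers of $Q_{jk}$ gives
\[
\R(\bp)=\sum_{m\ge1}\mathbf Q^{\circ m}\circ\mathbf G_m ,
\]
where $\circ$ denotes the entrywise product. Here $[\mathbf G_m]_{jk}$ is a polynomial in $a_ja_k$ and $b_jb_k$ with nonnegative coefficients, which depend only on $m$. Hence $\mathbf G_m$ is positive semidefinite. For odd $m$ the polynomial contains the term $(b_jb_k)^m$, so $\mathbf G_m$ has positive diagonal.

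Let $\mu_m$ be the smallest eigenvalue of $\mathbf Q^{\circ m}$. The Schur product theorem states that an entrywise product of positive semidefinite matrices is positive semidefinite. Applied to $\mathbf Q^{\circ m}-\mu_m\I$ and $\mathbf G_m$, it gives
\begin{equation}\label{eq:schur}
\R(\bp)\succeq\diag\Bigl(\sum_{m\ge1}\mu_m[\mathbf G_m]_{jj}\Bigr).
\end{equation}
If $\mathbf Q\succeq0$, then every $\mu_m\ge0$, by the same theorem. Moreover, $\mu_m\to1$ because $|Q_{jk}|<1$ for $j\ne k$. The right side of \eqref{eq:schur} is therefore positive definite.

\subsection{Parts (c) and (d)}

Let $\mathbf M$ be a symmetric $n\times n$ matrix with unit diagonal and off-diagonal entries in $[l,u]$. For a vector $\mathbf x$, let $x_+$ and $x_-$ be the sums of the positive and negative parts of its entries. Then
\[
\mathbf x^\top\mathbf M\mathbf x\ge(1-l)\|\mathbf x\|^2+l(x_+-x_-)^2-2(u-l)x_+x_- .
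\]
Since $(x_+-x_-)^2+4x_+x_-\le n\|\mathbf x\|^2$, it follows that
\begin{equation}\label{eq:eig}
\lambda_{\min}(\mathbf M)\ge\min\Bigl\{1+(n-1)l,\ \ 1-l-\frac n2(u-l)\Bigr\}.
\end{equation}
For $l<1$, the second term is positive exactly when $(1-u)/(1-l)>1-2/n$. With $l=\Upsilon(\alpha_-)$ and $u=\Upsilon(\alpha_+)$, positivity of the two terms is precisely \eqref{eq:range}, because $1-\Upsilon(\alpha)=2/(1+\sqrt\alpha)$.

Suppose first that $\alpha_-<1$. Replacing $\alpha_+$ by $\max(\alpha_+,1)$ preserves \eqref{eq:range}. By Lemma~\ref{lem:rho}, all $\rho_{jk}$ then lie in $[\Upsilon(\alpha_-),\Upsilon(\alpha_+)]$, and \eqref{eq:eig} shows that $\R(\bp)$ is positive definite.

Suppose next that $\alpha_-\ge1$, and put $q_\pm=Q(\alpha_\pm)\ge0$. By \eqref{eq:eig},
\[
\mu_m\ge1-q_-^m-\frac n2(q_+^m-q_-^m).
\]
We have $\sum_m[\mathbf G_m]_{jj}=1$ and $\sum_mq_\pm^m[\mathbf G_m]_{jj}=\rho_\pm$, where $\rho_\pm$ is the correlation for odds ratio $\alpha_\pm$ when both margins equal $\pi_j$. The $j$th diagonal entry in \eqref{eq:schur} is thus at least $1-\rho_--\frac n2(\rho_+-\rho_-)$. This is positive, because \eqref{eq:equal} gives
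\[
\frac{1-\rho_+}{1-\rho_-}=\frac{1+\sqrt{1+4v_j(\alpha_--1)}}{1+\sqrt{1+4v_j(\alpha_+-1)}}\ge\frac{1+\sqrt{\alpha_-}}{1+\sqrt{\alpha_+}}>1-\frac2n .
\]
For the middle inequality, put $S=\sqrt{1+4v_j(\alpha-1)}$. The derivative of $\log(1+S)$ with respect to $\log v_j$ is $(S-1)/(2S)$, which increases with $\alpha$. The ratio is therefore smallest at $v_j=1/4$.

If all odds ratios equal $\alpha_-$, the first term in \eqref{eq:eig} is an eigenvalue of $\bU$. For even $n$, split the occasions into two equal groups, with odds ratio $\alpha_-$ within groups and $\alpha_+$ between groups. The second term in \eqref{eq:eig} is then an eigenvalue of $\bU$. Together with (a), these two cases prove the last assertion of (c). The first case, together with (c) for $\alpha_-=\alpha_+$, proves (d). \qed

\section{Proof of Theorem~\ref{thm:fail}}\label{app:fail}

\subsection{Part (a)}

Let $\pi=h(\beta)$ and $m(\beta)=\one^\top\R(\pi\one)^{-1}\one$. By \eqref{eq:equal}, $\R(\pi\one)$ is an even function of $\beta$. Both balanced designs give $U_G=N(1/2-\pi)m$ and $\So=Nvm$. With $\phi=1/m$, we obtain
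\begin{equation}\label{eq:bal}
\phi\,U_{PG}=-\Bigl(\frac N2+\delta\phi\Bigr)\tanh\frac\beta2-\delta\phi' .
\end{equation}

Let $\Omega$ be the set of $\beta$ at which $\R(\pi\one)$ is positive definite. By hypothesis, $0\notin\Omega$. On $\Omega$ the eigenvalues of $\R$ are at most $n$, so $0<\phi\le1$. The function $\phi$ is a ratio of real-analytic functions and is bounded on $\Omega$. It therefore extends analytically to a neighborhood of the closure of $\Omega$. It is even, and $\phi'\to0$ as $|\beta|\to\infty$.

Hence $|\phi'|\le K_2|\tanh(\beta/2)|$ on $\Omega$, for some $K_2$ that depends only on $\ba$. If $N>2\delta K_2$, the right side of \eqref{eq:bal} has the sign of $-\beta$ throughout $\Omega$, and there is no proper solution.

In the exchangeable case $\alpha\le(1-2/n)^2<1$, and $\phi=\{1+(n-1)\rho\}/n$, where $\rho$ is the common correlation. By \eqref{eq:equal}, $\phi$ increases with $|\beta|$, so the same conclusion holds for every $N$. If $\alpha=(1-2/n)^2$, then $\Omega=\mathbb R\setminus\{0\}$. At $\beta=0$ the matrices $\mathbf V_i$ are singular and \eqref{eq:pgee} is undefined. Thus there is no solution at all.

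\subsection{Part (b)}

\emph{Step 1: removing a null set.} Let $\mathbf t\mapsto\bp(\mathbf t)$ be a smooth map from an open subset of a Euclidean space into $(0,1)^n$. For unit vectors $\mathbf u$, put
\[
F(\mathbf t,\mathbf u,\ba)=\mathbf u^\top\R\{\bp(\mathbf t)\}\mathbf u .
\]
If $F=0$, then $u_ju_k\ne0$ for some $j\ne k$, and $\partial F/\partial\alpha_{jk}\ne0$ by \eqref{eq:rho}. So zero is a regular value of $F$. By the parametric form of Sard's theorem \cite[Chapter 2]{GP}, zero is a regular value of $F(\cdot,\cdot,\ba)$ for almost every $\ba$.

Where $\R\mathbf u=\mathbf 0$, the derivative of $F$ in $\mathbf u$ vanishes, so its derivative in $\mathbf t$ does not. Consequently, for almost every $\ba$, each $\mathbf t$ at which $\R$ is singular is an endpoint of an open segment on which $\R$ has a negative eigenvalue. We apply this to the identity map, and to the countably many curves $\logit\pi_j(t)=tx_j-c$ with rational $\mathbf x$ and $c$. Fix an $\ba$ that is not definite and lies outside the union of the resulting null sets.

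\smallskip\noindent
\emph{Step 2: the design.} By Step 1, $\R(\bp)$ has a negative eigenvalue on a nonempty open set. Choose a point of this set with rational logits $\be^*$. Choose an integer $c$ so large that $\mathbf x=\be^*+c\one$ has positive entries and that $\R(\bp)$ is positive definite whenever all $\logit\pi_j\le-c$. This is possible by (W2). From now on, $h$ is the inverse of the link $\logit(\pi)+c$.

Let $B$ be the set of $t$ at which $\R\{h(t\mathbf x)\}$ is not positive definite. It is closed and contains $1$, and by (W2) it is a compact subset of $(0,\infty)$. Let $t_-$ and $t_+$ be its minimum and maximum. The matrix is singular at both points. By Step 1, there is an $r>1$ such that $B$ contains $[t_-,rt_-]$ and $[t_+/r,t_+]$.

Choose $L\ge1$ with $r^{L+2}t_-\ge t_+$. For each $l=0,\ldots,L$, include subjects of type $l$, observed at all occasions, with covariate vector $\mathbf x/r^l$. The working covariance matrix of type $l$ fails to be positive definite exactly for $\beta\in r^lB$. The union of these sets is the interval
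\[
[\beta_-,\beta_+]=[t_-,\,r^Lt_+].
\]
Only type $0$ is singular at $\beta_-$, and only type $L$ is singular at $\beta_+$. It remains to exclude solutions outside this interval.

\smallskip\noindent
\emph{Step 3: the responses.} Let $\sigma_i=\mathbf D_i^\top\mathbf V_i^{-1}\mathbf D_i$, which is positive outside $[\beta_-,\beta_+]$. There the penalty satisfies
\[
|\So'/\So|\le\max_i|\sigma_i'/\sigma_i| ,
\]
and this bound does not depend on the number of subjects of each type.

For type $0$, the vector $\mathbf V_i^{-1}\mathbf D_i$ is meromorphic near $\beta_-$. Suppose first that it has no pole there. Then the subject's contribution to $U_G$ is bounded near $\beta_-$. So is $\sigma_i'/\sigma_i$, because $\sigma_i$ is analytic and at least $\|\mathbf D_i\|^2/\|\mathbf V_i\|$ for $\beta<\beta_-$.

Suppose instead that it has a pole, with leading term $(\beta_--\beta)^{-\nu}\mathbf e$, where $\nu\ge1$ and $\mathbf e\ne\mathbf 0$. Set $Y_{ij}=1$ if $e_j>0$, and $Y_{ij}=0$ otherwise. Then $\mathbf e^\top(\mathbf Y_i-\bp_i)>0$ at $\beta_-$. As $\beta\uparrow\beta_-$, the contribution to $U_G$ is at least a positive multiple of $(\beta_--\beta)^{-1}$. The logarithmic derivative of the meromorphic function $\sigma_i$ is $O\{(\beta_--\beta)^{-1}\}$. Hence sufficiently many copies of this subject dominate the penalty.

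Treat type $L$ at $\beta_+$ in the same way, with the opposite choice of responses. Include one subject of each remaining type, with arbitrary responses. As $|\beta|\to\infty$, we have $\R_i\to\I$, $h'=v=w$ and $|w'/w|\le1$. By \eqref{eq:Vinv} and (W3), all contributions to $U_G$ and all $\sigma_i'/\sigma_i$ remain bounded in these tails.

Finally, add $N'$ subjects observed at a single occasion, with covariate $1$ and a fixed rational proportion of successes $\bar y\in(h(\beta_-),h(\beta_+))$. For these subjects $|\sigma_i'/\sigma_i|\le1$, and their total contribution to $U_G$ is $N'\{\bar y-h(\beta)\}$. By the preceding estimates, there is a constant $K_3$, independent of $N'$, such that
\begin{align*}
U_{PG}(\beta)&\ge N'\{\bar y-h(\beta_-)\}-K_3&&\text{for }\beta<\beta_-,\\
U_{PG}(\beta)&\le-N'\{h(\beta_+)-\bar y\}+K_3&&\text{for }\beta>\beta_+.
\end{align*}
For large $N'$ the first bound is positive and the second is negative, so there is no proper solution. \qed

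\end{document}
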